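# A Lee–Yang theorem for the θ angle and exact bounds on the QCD bias of axionic domain walls in a hot, chirally imbalanced medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the analytic structure of the QCD bias $\Delta V$ that drives the annihilation of axionic domain walls, within the two-flavor nonlocal Nambu–Jona-Lasinio (NNJL) model. We prove that the partition function can vanish in the complex $\theta$ plane only at $\mathrm{Re}\,\theta=\pi$ (mod $2\pi$), for every temperature $T$, chiral chemical potential $\mu_5$, and pair of positive quark masses. The result holds at mean-field level for an instanton fraction $0<c<1/2$ of the coupling, and for the full path integral at any $N_c$ for $1/2\le c\le1$. It implies that $\Delta V$ falls strictly as $\theta$ approaches $\pi/2$, that it is never below the cosine estimate $2\chi_t|\cos\theta|$, and that the topological cumulants at $\theta=0$ give convergent bounds on it. At mean-field level we also prove $\Delta V\le 9e^{m/T}\chi_t\sin(|\pi-2\theta|/6)$, where $m$ is the larger current mass and the coefficient 9 is optimal. These bounds give closed conditions for compatibility with the NANOGrav 15-year data.

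## I. INTRODUCTION

Pulsar timing arrays have found evidence for a gravitational wave (GW) background at nanohertz frequencies [1]. One candidate source is a network of domain walls (DWs) that annihilates near the QCD crossover [2]. This timing is natural if the walls are made of an axion-like particle coupled to gluons, because the QCD potential then splits the degenerate vacua [3,4]. The splitting $\Delta V$ sets the strength of the signal.

Computing $\Delta V$ requires the QCD free energy at angles of order $\pi$. It is known from chiral perturbation theory (ChPT) at low temperature [5] and from the dilute instanton gas at high temperature [6]. In between, lattice determinations of its full shape remain exploratory [7,8]. Chiral models have therefore been used, both for the $\theta$ dependence itself [9–11] and for the effect of a CP-odd domain on the walls [12].

Zhang and Zhao [13] included a chirality imbalance, using the NNJL model of Ref. [14]. They solved the gap equations numerically for one parameter set, equal quark masses, and four values of $\mu_5$. Their bias drops toward $\theta=\pi/2$, grows with $\mu_5$, and can match the NANOGrav 15-year data (NG15). It is up to twice the cosine estimate below the crossover and approaches that estimate above it. The effect of meson fluctuations was left open.

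In this work we derive the form of the $\theta$ dependence exactly, by locating the zeros of the partition function. The angular behavior seen in Ref. [13] becomes a theorem for arbitrary form factors, masses, $T$, and $\mu_5$, with explicit bounds on both sides. For sufficiently strong instanton coupling, including the standard NJL value $c=1/2$, the theorem holds with all meson loops included.

The method goes back to Lee and Yang [15], and our contraction step is a special case of a lemma of Lieb and Sokal [16]. Zero-free regions are known for strongly coupled staggered fermions through the Heilmann–Lieb theorem [17], and were recently proved for a class of interacting fermions in an external field [18]. Zeros in the $\theta$ plane have been studied for the zero-momentum chiral Lagrangian [19] and, near $\theta=0$, for gauge theories [20]. We are not aware of an earlier zero-free theorem in $\theta$ for interacting quarks with the 't Hooft determinant.

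Section II recalls how the bias enters the GW signal. Section III defines the model and proves the theorem. Section IV derives the bounds and applies them to NG15, and Section V concludes.

## II. AXIONIC DOMAIN WALLS AND THEIR QCD BIAS

### A. The bias potential

Let the field $a$ have a potential proportional to $1-\cos(na/f_a)$ and shift the QCD angle by $n_ga/f_a$. We write $V(\theta)$ for the QCD free energy density relative to $\theta=0$. It is even and $2\pi$-periodic, with the expansion

$$V(\theta)=\tfrac12\chi_t\theta^2\left(1+b_2\theta^2+b_4\theta^4+\dots\right).\tag{1}$$

For $n=2$ and $n_g=1$, the case of Refs. [12,13], the bias is

$$\Delta V(\theta)=|V(\pi-\theta)-V(\theta)| .\tag{2}$$

Since $\Delta V(\theta)=\Delta V(\pi-\theta)$ [13], we take $0\le\theta\le\pi/2$ in all formulas for the bias. The cosine potential gives $\Delta V=2\chi_t\cos\theta$, and we measure the departure from it by

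$$K(\theta)=\frac{\Delta V(\theta)}{2\chi_t\cos\theta}.\tag{3}$$

### B. The GW signal strength

We use the same estimate as Ref. [13] for annihilation at $T=T_*$:

$$\alpha_*=\frac{\Delta V}{2\rho_{\rm rad}},\qquad \rho_{\rm rad}=\frac{\pi^2}{30}g_*T_*^4 .\tag{4}$$

As there, $\mu_5$ is treated as a static parameter.

## III. EXACT ANALYSIS OF THE NNJL MODEL AT NONZERO $\theta$ AND $\mu_5$

### A. The formalism

The interaction is

$$\mathcal L_4=G_1\sum_{\ell=0}^3\left[(\bar Q\tau_\ell Q)^2+(\bar Qi\gamma_5\tau_\ell Q)^2\right]+8G_2\left[e^{i\theta}\det\bar Q_RQ_L+{\rm h.c.}\right].\tag{5}$$

Here $\tau_\ell=(1,\boldsymbol\tau)$, $G_1=(1-c)G$, $G_2=cG$, and $G>0$. The field $Q$ is the quark field smeared with a real form factor $F(p)$, and we put $C=F^2$. The current masses $m_u,m_d>0$ carry a form factor $R(p)$ with $0<R\le1$. We assume only that $F$ and $R$ are bounded, piecewise continuous, and even in the frequency. This includes the local model and the form factors of Refs. [13,14].

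We work at $T>0$ in a box of four-volume $\mathcal V=L^3/T$, with a symmetric cutoff that leaves finitely many modes. Let $\xi_f,\zeta_f$ be the two chiral components of flavor $f$, and let $\bar\xi_f,\bar\zeta_f$ be their partners in the mass term. After rotating $\theta$ into the masses and absorbing a sign in the barred fields, the partition function is $Z=\int e^{S_0+S_4}$, with

$$S_0=\sum_{f=u,d}\left[wm_f\,\bar\xi_fR\xi_f+w^{-1}m_f\,\bar\zeta_fR\zeta_f+\bar\xi_fX\zeta_f-\bar\zeta_fX^\dagger\xi_f\right],\tag{6}$$

$$S_4=8\int d^4x\left[G_1\,{\rm tr}(AB)+G_2(\det A+\det B)\right].\tag{7}$$

In these expressions

$$w=e^{i\theta/2},\qquad X=i\omega_n+\boldsymbol\sigma\cdot\boldsymbol p-\mu_5,\qquad A_{fg}=\bar\xi_f\Pi_x\xi_g,\qquad B_{fg}=\bar\zeta_f\Pi_x\zeta_g .$$

The matrix $\Pi_x=F|x\rangle\langle x|F$ is positive semidefinite and acts trivially on spin and color. The kinetic operator in (6) is anti-Hermitian for every real $\mu_5$, which is the only property of $\mu_5$ that the proof of the theorem needs.

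The function $Z$ is a Laurent polynomial in $w$ with two symmetries. Changing the signs of $\xi$ and $\bar\zeta$ shows that it is invariant under $w\to-w$. Time reflection sends $X\to X^\dagger$; combined with $(\xi,\bar\xi)\to(\zeta,\bar\zeta)$ and $(\zeta,\bar\zeta)\to-(\xi,\bar\xi)$, it gives invariance under $w\to1/w$. Hence $Z$ is a polynomial in

$$s=\sin^2(\theta/2).\tag{8}$$

For $0<c<1/2$, the mean-field approximation (MFA) minimizes

$$\Omega=g_1\left(|\phi_u|^2+|\phi_d|^2\right)-2g_2\,{\rm Re}(\phi_u\phi_d)-\sum_f\int_p\ln\left(\epsilon+|wm_fR+C\phi_f|^2\right)\tag{9}$$

over two complex constants $\phi_f$, where

$$g_{1,2}=\frac{G_{1,2}}{8(G_1^2-G_2^2)},\qquad \epsilon=\omega_n^2+(|\boldsymbol p|\pm\mu_5)^2,\qquad \int_p=N_cT\sum_{n,\pm}\int\frac{d^3p}{(2\pi)^3}.$$

The potential of Ref. [13], where $c=0.2$, is recovered for $m_u=m_d$ and $\phi_u=\phi_d=-2(\sigma_0'+i\eta_0')$. Our mean-field results hold with or without this restriction.

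The main result is the following.

**Theorem.** *Consider either (a) the MFA with $0<c<1/2$, or (b) the full path integral with $1/2\le c\le1$ and any $N_c$. For every $T>0$ and real $\mu_5$, there is a probability measure $\nu$ on $[0,1]$, independent of $\theta$, such that*

$$V(\theta)=-2\chi_t\int_0^1\frac{d\nu(\kappa)}{\kappa}\,\ln\left(1-\kappa\sin^2\frac\theta2\right),\qquad|\theta|<\pi .\tag{10}$$

*In case (b), this holds in every finite box and in every infinite-volume or cutoff limit in which $V$ exists.*

At $\kappa=0$ the integrand is defined by continuity. We understand $V(\pi)$ as the limit $\theta\to\pi$. This is automatic in the MFA, where the minimum of (9) is continuous in $\theta$.

### B. A nonvanishing lemma

**Lemma.** *Let $\mathcal D$ be a finite matrix with $\mathcal D+\mathcal D^\dagger>0$, and let $P_j,P_j'$ be finitely many positive semidefinite matrices. Then the Grassmann integral*

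$$I=\int d\bar\psi\,d\psi\;\exp\Big[\bar\psi\mathcal D\psi+\sum_j(\bar\psi P_j\psi)(\bar\psi P_j'\psi)\Big]\tag{11}$$

*is not zero.*

*Proof.* By spectral decomposition we may assume that every $P_j$ and $P_j'$ has rank one. Each bilinear $\bar\psi P_j\psi$ and $\bar\psi P'_j\psi$ then squares to zero. Up to an overall sign,

$$I=\prod_j\left(1+\partial_{y_j}\partial_{y_j'}\right)\det\Big[\mathcal D+\sum_k(y_kP_k+y_k'P_k')\Big]\bigg|_{y=y'=0}.\tag{12}$$

The determinant is affine in each variable separately. For small $\delta>0$, the matrix has a positive definite Hermitian part throughout the region $H$ where all variables have real part above $-\delta$. The determinant therefore has no zero in $H$.

It remains to show that each factor in (12) preserves these two properties. Affinity is clearly preserved. Fix all variables except one pair, call the resulting function $f(y,y')$, and let $d=\partial_y\partial_{y'}f$, which is a constant. Suppose that $f+d=0$ at a point of $H$. Then $d\ne0$, because $f\ne0$ there, and for some $\beta$

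$$f(y+t,y'+t)=d\,(t^2+\beta t-1).$$

The two roots have product $-1$, so one of them has ${\rm Re}\,t\ge0$. This gives a zero of $f$ in $H$, a contradiction. Since the origin lies in $H$, we conclude that $I\neq0$. ∎

The lemma applies to complex $\theta$ because

$$|{\rm Re}\,\theta|<\pi\quad\Longrightarrow\quad{\rm Re}\,w>0\ \text{ and }\ {\rm Re}\,w^{-1}>0 .\tag{13}$$

### C. Zeros at the mean-field level

Let $\Omega_L$ be (9) with the momentum integral replaced by the sum in the box. For real $\theta$, define

$$Z_{\rm MF}=\int d^2\phi_u\,d^2\phi_d\;e^{-\mathcal V\Omega_L}.\tag{14}$$

As $L\to\infty$, $\Omega_L$ converges to $\Omega$ uniformly on compact sets, and it grows quadratically at large field uniformly in $L$. Laplace's method then gives $-\mathcal V^{-1}\ln Z_{\rm MF}\to\min\Omega$.

The quark determinant in (14) is the Grassmann integral of $\exp[S_0+\sum_f(\phi_f\mathcal A_f+\phi_f^*\mathcal B_f)]$, where $\mathcal A_f=\bar\xi_fC\xi_f$ and $\mathcal B_f=\bar\zeta_fC\zeta_f$. The nonzero Gaussian contractions are

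$$\langle\phi_f\phi_f^*\rangle=8G_1/\mathcal V,\qquad\langle\phi_u\phi_d\rangle=\langle\phi_u^*\phi_d^*\rangle=8G_2/\mathcal V .$$

Integrating over $\phi_f$ gives, up to a constant factor,

$$Z_{\rm MF}=\int\exp\Big\{S_0+\frac{8}{\mathcal V}\Big[G_1\sum_f\mathcal A_f\mathcal B_f+G_2(\mathcal A_u\mathcal A_d+\mathcal B_u\mathcal B_d)\Big]\Big\}.\tag{15}$$

If $\phi_u=\phi_d$ is imposed, the quartic term is instead $[4G_1\mathcal A\mathcal B+2G_2(\mathcal A^2+\mathcal B^2)]/\mathcal V$, with $\mathcal A=\sum_f\mathcal A_f$ and $\mathcal B=\sum_f\mathcal B_f$.

In both cases the symmetries of Sec. III A make $Z_{\rm MF}$ a polynomial in $s$, which we continue to complex $\theta$. The quartic term has the form (11), since $C\ge0$. The Hermitian part of the matrix in $S_0$ has the blocks $m_fR\,{\rm Re}\,w$ and $m_fR\,{\rm Re}\,w^{-1}$. By (13) and the lemma, $Z_{\rm MF}\neq0$ for $|{\rm Re}\,\theta|<\pi$.

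### D. Zeros of the full path integral

The charged channels in (7) are not of the form (11). Three steps bring them to that form.

*Step 1: write the interaction as a sum of determinants.* For $2\times2$ matrices with commuting entries, $\det(A+{\rm adj}\,B)=\det A+\det B+{\rm tr}(AB)$, where adj denotes the adjugate. Hence

$$S_4=8\int d^4x\left[G_1\det(A+{\rm adj}\,B)+(G_2-G_1)(\det A+\det B)\right].\tag{16}$$

Both coefficients are nonnegative for $1/2\le c\le1$. Using the pseudoreality of SU(2), we regroup the fields as

$$\Xi_u=\begin{pmatrix}\xi_u\\ \bar\zeta_d^T\end{pmatrix},\quad \Xi_d=\begin{pmatrix}\xi_d\\ -\bar\zeta_u^T\end{pmatrix},\quad\bar\Xi_u=(\bar\xi_u,\,-\zeta_d^T),\quad\bar\Xi_d=(\bar\xi_d,\,\zeta_u^T).\tag{17}$$

Substitution gives $\bar\Xi_f(\Pi_x\oplus\Pi_x^T)\Xi_g=(A+{\rm adj}\,B)_{fg}$. Since $\det B=\det{\rm adj}\,B$, each of the three determinants in (16) equals $\det_{fg}(\bar\Xi_fP\,\Xi_g)$ for a positive semidefinite $P$. The three matrices are $\Pi_x\oplus\Pi_x^T$, $\Pi_x\oplus0$, and $0\oplus\Pi_x^T$.

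*Step 2: factorize each determinant.* Let $v$ be a circular complex Gaussian vector with covariance $P$, so that $\langle v_iv_j^*v_kv_l^*\rangle=P_{ij}P_{kl}+P_{il}P_{kj}$. Reordering the Grassmann variables in the second contraction produces a minus sign:

$$\left\langle(\bar\Xi_uvv^\dagger\Xi_u)(\bar\Xi_dvv^\dagger\Xi_d)\right\rangle=(\bar\Xi_uP\Xi_u)(\bar\Xi_dP\Xi_d)-(\bar\Xi_uP\Xi_d)(\bar\Xi_dP\Xi_u).\tag{18}$$

The right side is the determinant. The Grassmann algebra is finite dimensional, so by Carathéodory's theorem the integrals over $v$ and $x$ can be replaced by a finite sum with positive weights. Thus

$$S_4=\sum_j(\bar\Xi_uv_jv_j^\dagger\Xi_u)(\bar\Xi_dv_jv_j^\dagger\Xi_d),\tag{19}$$

with the weights absorbed in the vectors $v_j$.

*Step 3: restore the determinant form of the free action.* In the new fields,

$$S_0=\bar\Xi_uM_u\Xi_u+\bar\Xi_dM_d\Xi_d+\bar\Xi_uY\bar\Xi_d^T+\Xi_d^TY^\dagger\Xi_u,\tag{20}$$

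where

$$M_u=wm_uR\oplus w^{-1}m_dR,\qquad M_d=wm_dR\oplus w^{-1}m_uR,\qquad Y=\begin{pmatrix}0&X\\X^T&0\end{pmatrix}.$$

Now take $\psi$ to be the column $(\Xi_u,\bar\Xi_d^T)$ and $\bar\psi$ the row $(\bar\Xi_u,-\Xi_d^T)$. Then $S_0=\bar\psi\mathcal D\psi$ with

$$\mathcal D=\begin{pmatrix}M_u&Y\\-Y^\dagger&M_d^T\end{pmatrix}.\tag{21}$$

The matrix $Y$ drops out of the Hermitian part, which is positive definite by (13). Equation (19) takes the form (11), with $P_j=v_jv_j^\dagger\oplus0$ and $P_j'=0\oplus(v_jv_j^\dagger)^T$. These changes of variables alter the measure by at most a sign. The lemma therefore gives $Z\ne0$ for $|{\rm Re}\,\theta|<\pi$.

### E. The integral representation

The strip $|{\rm Re}\,\theta|<\pi$ covers the whole $s$ plane except the ray $[1,\infty)$. All roots in $s$ therefore lie on that ray, and in both cases

$$\frac{Z(\theta)}{Z(0)}=\prod_j(1-\kappa_js),\qquad0<\kappa_j\le1 .\tag{22}$$

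Taking the logarithm gives (10) in the box, with the finite measure

$$2\chi_t\,\nu=\mathcal V^{-1}\sum_j\kappa_j\,\delta_{\kappa_j}.$$

Now let $V$ converge pointwise for $|\theta|<\pi$ along a sequence of boxes or cutoffs. Because $-\ln(1-\kappa s)/\kappa\ge s$, these measures have bounded total mass. A subsequence therefore converges weakly on $[0,1]$. For $s<1$ the integrand of (10) is continuous in $\kappa$, so the representation passes to the limit. Expanding it at $\theta=0$ identifies the total mass with $2\chi_t$. This proves the theorem. ∎

Each factor in (22) equals $1-\kappa_j/2+(\kappa_j/4)(e^{i\theta}+e^{-i\theta})$. The topological charge of the interacting model is thus distributed exactly as a sum of independent variables with values $0,\pm1$. A similar factorization is known for charge transport by free fermions [21].

## IV. RESULTS AND DISCUSSION

We assume $\chi_t>0$, since otherwise (10) makes $V$ vanish identically.

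### A. Angular dependence of the bias

Equation (10) shows that $V$ is analytic for $|{\rm Re}\,\theta|<\pi$. A phase transition in $\theta$ can occur only at $\theta=\pi$, however large $\mu_5$ is, and the series (1) converges for $|\theta|<\pi$. Inserting (10) in (2) gives

$$\Delta V(\theta)=4\chi_t\int_0^1\frac{d\nu(\kappa)}{\kappa}\,{\rm artanh}\,\frac{\kappa\cos\theta}{2-\kappa}.\tag{23}$$

This is an odd power series in $\cos\theta$ with nonnegative coefficients, and the first coefficient is at least $2\chi_t$. Three conclusions follow in both cases of the theorem:

1. $\Delta V$ decreases strictly on $[0,\pi/2]$ and vanishes only at $\pi/2$.
2. $K(\theta)\ge1$, with equality only for $\nu=\delta_0$, which is the cosine potential.
3. $K(\theta)$ is nonincreasing on $[0,\pi/2)$.

Since $dV/ds\ge2\chi_t$, the lower bound extends to any $n$ and $n_g$. Two vacua with effective angles $\theta_1$ and $\theta_2$ are split by at least $\chi_t|\cos\theta_1-\cos\theta_2|$, and the one with the larger cosine is favored.

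### B. Bounds from the cumulants at $\theta=0$

Let $\nu_k=\int\kappa^kd\nu$. Equation (10) reads $V=2\chi_t\sum_{k\ge0}\nu_ks^{k+1}/(k+1)$. Comparison with (1) determines $\nu_k$ from $b_2,\dots,b_{2k}$. In particular,

$$\nu_1=8b_2+\tfrac23,\qquad\nu_2=\nu_1+48b_4-\tfrac2{15}.\tag{24}$$

The moment inequalities $0\le\nu_1\le1$ and $\nu_1^2\le\nu_2\le\nu_1$ become

$$-\frac1{12}\le b_2\le\frac1{24},\qquad\frac1{360}-\frac{\nu_1(1-\nu_1)}{48}\le b_4\le\frac1{360}.\tag{25}$$

The dilute-gas values $b_2=-1/12$ and $b_4=1/360$ are thus extremal. For the bias we obtain

$$\Delta V=2\chi_t\sum_{k\ge0}\nu_k\,\frac{(1-s)^{k+1}-s^{k+1}}{k+1}.\tag{26}$$

Every term is nonnegative for $s\le1/2$. Truncation after $k=N$ therefore gives lower bounds that increase to the exact value. Since $\nu_k$ does not increase with $k$, the remainder is at most

$$\frac{2\chi_t\,\nu_N(1-s)^{N+2}}{(N+2)\,s},\tag{27}$$

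and the convergence is geometric for $\theta\neq0$.

The expansion (26) also shows that the integrand of (23) is convex in $\kappa$. Jensen's inequality and the chord joining $\kappa=0$ to $\kappa=1$ give

$$\frac{4\chi_t}{\nu_1}\,{\rm artanh}\,\frac{\nu_1\cos\theta}{2-\nu_1}\le\Delta V\le2\chi_t\left[(1-\nu_1)\cos\theta+2\nu_1\,{\rm artanh}(\cos\theta)\right].\tag{28}$$

These are the best bounds that (10) allows for given $\chi_t$ and $b_2$. They are attained by a point mass at $\nu_1$ and by a measure supported on $\{0,1\}$, respectively.

### C. A sharp upper bound in the MFA

The upper bound (28) diverges as $\theta\to0$. In case (a) we can prove one that stays finite. With $m=\max(m_u,m_d)$,

$$2\chi_t\cos\theta\;\le\;\Delta V(\theta)\;\le\;9\,e^{m/T}\chi_t\,\sin\frac{\pi-2\theta}{6}.\tag{29}$$

To derive the right side, fix $0<\theta<\pi$ and write a minimizer of (9) as $\phi_f=r_fe^{i(\theta/2-\gamma_f)}$. Set $\gamma_3=\theta-\gamma_u-\gamma_d$. At fixed $r_f$, the potential is a constant plus $\sum_ih_i(\gamma_i)$, where

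$$h_3=-2g_2r_ur_d\cos\gamma_3,\qquad h_f=-\int_p\ln D_f,$$

$$D_f=\epsilon+(m_fR+Cr_f\cos\gamma_f)^2+C^2r_f^2\sin^2\gamma_f .$$

Each $h_i$ is even, $2\pi$-periodic, and nondecreasing on $[0,\pi]$. With all three angles reduced to $[-\pi,\pi]$, we have $\sum_i|\gamma_i|\ge\theta$. Replacing $\gamma_i$ by $\theta|\gamma_i|/\sum_j|\gamma_j|$ then does not raise $\Omega$. We may therefore assume $\gamma_i\ge0$ and $\sum_i\gamma_i=\theta$.

For any weights with $\sum_i\lambda_i=1$, the angles $\gamma_i+\lambda_it$ define a trial state at $\theta+t$ that is exact at $t=0$. The theorem guarantees that $V$ is smooth. Hence

$$h_i'(\gamma_i)=V'\quad\text{for each }i,\qquad V''\le\sum_i\lambda_i^2h_i''(\gamma_i).\tag{30}$$

Because $V'>0$, all $\gamma_i$ are positive. Differentiation gives $h_3''=V'\cot\gamma_3$ and

$$V'=\int_pJ_f,\qquad h_f''=V'\cot\gamma_f+\int_pJ_f^2,\qquad J_f=\frac{2m_fRCr_f\sin\gamma_f}{D_f}.$$

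Now $D_f\ge2\sqrt\epsilon\,Cr_f\sin\gamma_f$ and $\sqrt\epsilon\ge\pi T$. It follows that $0\le J_f\le m/(\pi T)$, independently of $\mu_5$. For nonnegative weights, (30) becomes

$$\frac{V''}{V'}\le\sum_i\lambda_i^2\cot\gamma_i+\frac m{\pi T}.\tag{31}$$

If one angle is at least $\pi/2$, we give it weight one, and the sum is nonpositive. Otherwise we take $\lambda_i\propto\tan\gamma_i$. The sum is then $1/\sum_i\tan\gamma_i$, which is at most $\frac13\cot(\theta/3)$ by convexity of the tangent. Both choices respect the restriction $\phi_u=\phi_d$ when it is imposed.

In either case $V''/V'\le\frac13\cot(\theta/3)+m/(\pi T)$. Integrating from $\theta=0$, where $V'\simeq\chi_t\theta$, yields

$$V'(\theta)\le3\chi_t\,e^{m/T}\sin(\theta/3).\tag{32}$$

A second integration, from $\theta$ to $\pi-\theta$, proves (29).

Neither coefficient in (29) can be improved. For $G_2\to0$ at fixed masses, first-order perturbation theory gives the cosine potential. For the upper bound, take $m_u=m_d\to0$ and $G_2\to0$ in the broken phase, where $r_f\to r_0>0$. Tune the two so that $g_2r_0=m\int_pRC/(\epsilon+C^2r_0^2)$. To leading order the three $h_i$ are then equal cosines, so $\gamma_i=\theta/3$ and $V=9\chi_t[1-\cos(\theta/3)]$. This saturates the bound.

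As a check, leading-order ChPT with equal masses gives $V=4\chi_t(1-\sqrt{1-s})$ [5]. This has the form (10) with $d\nu=d\kappa/[\pi\sqrt{\kappa(1-\kappa)}]$, so that $b_2=-1/48$ and $K=2/\sqrt{1+\sin\theta}$. Table I compares it with the bounds. Ref. [13] reports that $K$ falls from about 2 to about 1.4 between $\theta=0$ and $0.4\pi$ below the crossover, and tends to 1 above it. This agrees with the table and with Sec. IV A.

**Table I.** Closed-form bounds on $K(\theta)$. The last row must be multiplied by $e^{m/T}$, which is 1.05 for $m=5$ MeV and $T=100$ MeV.

| $\theta$ | $0$ | $0.2\pi$ | $0.4\pi$ | $\to\pi/2$ |
|---|---|---|---|---|
| Lower bound (29), any parameters | 1 | 1 | 1 | 1 |
| Lower bound (28), $b_2=-1/48$ | 1.39 | 1.37 | 1.34 | 1.33 |
| Leading-order ChPT | 2 | 1.59 | 1.43 | 1.41 |
| Upper bound (28), $b_2=-1/48$ | $\infty$ | 1.89 | 1.53 | 1.50 |
| Upper bound (29), any parameters (MFA) | 2.25 | 1.72 | 1.52 | 1.50 |

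### D. Chirality imbalance and the NG15 window

The bounds (29) contain $\mu_5$ only through $\chi_t$. In the MFA, an imbalance therefore changes the bias by the same factor as it changes $\chi_t$, up to a further factor of at most $\frac94e^{m/T}$ in either direction. We do not prove that the change is an increase. Its sign is model dependent, as the different behavior of the local and nonlocal models shows [13,14].

At given $T_*$, let NG15 allow the band $\alpha_-\le\alpha_*\le\alpha_+$, and define $\alpha_0=\chi_t(T_*,\mu_5)/\rho_{\rm rad}$. The function $\alpha_*(\theta)$ is continuous, decreases strictly to zero at $\pi/2$, and is at least $\alpha_0\cos\theta$. The allowed angles in $[0,\pi/2]$ therefore form a single interval, and

$$\alpha_0>\alpha_-\quad\Longrightarrow\quad\text{the interval is not empty.}\tag{33}$$

In case (b), this criterion includes all meson fluctuations. When it holds, the upper end $\theta_{\max}$ of the interval obeys

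$$\arccos\frac{\alpha_-}{\alpha_0}\le\theta_{\max}\le\frac\pi2-3\arcsin\frac{2\alpha_-e^{-m/T_*}}{9\alpha_0},\tag{34}$$

where the right side refers to the MFA. In the MFA, moreover, no angle is allowed if

$$\alpha_0<\tfrac49\,e^{-m/T_*}\alpha_- .\tag{35}$$

These conditions require no solution of the gap equations at nonzero $\theta$. They also show that $\theta_{\max}$ tends to $\pi/2$ as $\alpha_0$ grows, which is the trend with $\mu_5$ found in Ref. [13].

Two extensions are immediate. First, suppose that the flavor-changing bilinears are dropped from (7), so that only neutral mesons fluctuate. The remaining interaction already has the form (11), and (10) holds exactly for every $0<c\le1$. Second, the rescaling of angles in Sec. IV C uses only $\epsilon\ge0$. Applying it with a smaller value of $\theta$ shows that $V$ stays nondecreasing on $[0,\pi]$ when a real Polyakov-loop background is also minimized over. The lower bound on $K$ need not survive that minimization.

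## V. CONCLUSIONS

We have proved a Lee–Yang theorem in $\theta$ for the two-flavor NNJL model, at any temperature and chirality imbalance. It reduces the domain-wall bias to the representation (23). The bias decreases strictly toward $\theta=\pi/2$, the cosine potential never overestimates it, and the cumulants at $\theta=0$ determine it with a controlled error. For the mean-field model used in Ref. [13], the bias lies between 1 and $\frac94e^{m/T}$ times the cosine estimate throughout the $(T,\theta,\mu_5)$ space. This gives the sufficient condition (33) and the exclusion condition (35) for the NG15 interpretation.

These are theorems about the model, and we have not proved them for QCD. Within the model, charged-meson fluctuations at $c<1/2$ remain open, and the proof does not cover a dynamical strange quark. A real baryon chemical potential is also excluded, because it spoils the anti-Hermiticity of the kinetic operator. Indeed, $b_2$ falls below $-1/12$ near the finite-density critical point of the quark–meson model [11].

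The inequalities (25) and the real-root property (22) involve only the charge distribution at $\theta=0$, which can be simulated at nonzero $\mu_5$ without a sign problem [22]. Lattice QCD can therefore test whether the same structure holds in the full theory. If it does, (26) would give the bias directly from measured cumulants.
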